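# Homogenization of critical fractional phase transitions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit of $H^{1/2}$ phase-transition energies with oscillating kernels in every dimension. The order parameter may be vector-valued, with finitely many wells or with a lattice of wells as in dislocation models. The kernel may be matrix-valued and anisotropic. It may oscillate on any finite number of scales, periodically, almost periodically or randomly. The surface tension is given by a nested sequence of local cell problems. For two wells and one scale this settles the higher-dimensional problem raised by Braides and Komilov. Their convex-combination law fails for three wells or for two scales, and in random media ergodicity alone does not give the formula.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz open set. Write $L=|\log\varepsilon|$ and $A[b]=Ab\cdot b$. For $u\in L^1(\Omega;\mathbb R^m)$ we study
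$$
F_\varepsilon(u)=\frac1{\varepsilon L}\int_\Omega W(u)\,dx+\frac1L\iint_{\Omega\times\Omega}\frac{A_\varepsilon(x,y)[u(x)-u(y)]}{|x-y|^{d+1}}\,dx\,dy .
$$
We write $\mathcal H=\mathcal H^{d-1}$. The volume of the unit ball of $\mathbb R^{d-1}$ is $\omega_{d-1}$, with $\omega_0=1$.

### 1.1 Previous results

For homogeneous isotropic kernels and two wells, the limit is a multiple of the perimeter (Alberti–Bouchitté–Seppecher [1], Savin–Valdinoci [16]). For $d=2$ and wells on a lattice, $F_\varepsilon$ models dislocations in a slip plane. Its limit for homogeneous kernels was found by Garroni–Müller [14] when $m=1$, and by Conti–Garroni–Müller [11] in the vector case, where microstructure lowers the line tension. Garroni–Palladino [15] treat scalar problems with infinitely many wells in every dimension.

For oscillating kernels, Braides and Komilov [7] treat $d=m=1$, wells $\pm1$, and $A_\varepsilon=a(x/\delta,y/\delta)$ with $a$ continuous and periodic. Each jump costs
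$$
8\Big((1-\lambda)\min_t a(t,t)+\lambda\bar a\Big),\qquad \lambda=\min\Big\{1,\lim\frac{\log\delta}{\log\varepsilon}\Big\},
$$
where $\bar a$ is the mean of $a$. They expect the minimum to be replaced by a homogenized anisotropic perimeter when $d\ge2$.

Similar convex combinations are known for planar vortices [2] and for convex bulk energies in the Bourgain–Brezis–Mironescu limit [8, 12]. Alicandro–Fusco–Leone [3] show that subsequential limits of general nonlocal energies on finite partitions are surface integrals. They also prove homogenization when the interaction range is comparable to the period. This does not identify the limit of $F_\varepsilon$, whose energy is spread over all scales between $\varepsilon$ and $1$.

### 1.2 Setting

**Wells.** The potential $W:\mathbb R^m\to[0,\infty)$ is continuous, with zero set $Z$. We allow two cases.

* *Finite case:* $2\le\#Z<\infty$ and $W(\xi)\ge c|\xi|^2-C$.
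* *Lattice case:* $Z=\mathbb Z^m$ and $W$ is $\mathbb Z^m$-periodic.

**Scales.** Let $N\ge0$, and let $\delta_1,\dots,\delta_N\to0$ as $\varepsilon\to0$, with
$$
\lambda_k=\lim\frac{\log\delta_k}{\log\varepsilon},\qquad 0\le\lambda_1<\dots<\lambda_N\le\infty .
$$
Put $\delta_0=1$ and $\lambda_0=0$. Let $n$ be the largest index with $\lambda_n<1$. Set $\tau_k=\lambda_{k+1}-\lambda_k$ for $k<n$, and $\tau_n=1-\lambda_n$.

**Kernel.** A *medium* is a uniformly continuous map $X$ from $\mathbb R^d$ to a compact metric space $K$. The basic example is $X(y)=y \bmod \mathbb Z^d$. Given media $X_k:\mathbb R^d\to K_k$, put
$$
Y_k(x)=\big(X_1(x/\delta_1),\dots,X_k(x/\delta_k)\big),\qquad
A_\varepsilon(x,y)=A\Big(Y_N(x),Y_N(y),\frac{y-x}{|y-x|}\Big).
$$
Here $A(s,t,\sigma)$ is a symmetric $m\times m$ matrix with eigenvalues in a fixed compact subset of $(0,\infty)$. It is measurable in $\sigma$, and continuous in $(s,t)$ uniformly in $\sigma$.

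**Local cell problems.** A *density on $K$* is a continuous function $g(s;z,z',\nu)$ on $K\times Z\times Z\times S^{d-1}$ such that:

* $g(s;z,z',\nu)=g(s;z',z,-\nu)$ and $c|z-z'|\le g\le C|z-z'|^2$;
* $\log g$ is continuous in $s$, uniformly in $z\ne z'$ and $\nu$;
* in the lattice case, $g$ depends on $z,z'$ only through $z-z'$.

For a continuous $Y:\mathbb R^d\to K$, $f=g(Y)$ and a $Z$-valued $BV$ function $v$, set
$$
E_f(v,D)=\int_{S_v\cap D}g(Y(x);v^+,v^-,\nu_v)\,d\mathcal H .
$$

A function is *flat* if it equals one well on each side of a hyperplane. It is *polyhedral* if it equals a well on each cell of a finite hyperplane arrangement. Our cubes are open and have a distinguished face normal $\nu$. The *frame* of a cube consists of its edge directions, including $\nu$.

Given $z\neq z'$ and a cube $Q$ with centre $x_Q$, let $H_Q$ equal $z$ where $(x-x_Q)\cdot\nu>0$ and $z'$ elsewhere. As in Ambrosio–Braides [4], define
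$$
\mathcal M(f,Q)=\inf\{E_f(v,Q):\ v\text{ polyhedral},\ v=H_Q\text{ near }\partial Q\}.
$$

A limit as $R\to\infty$ holds *on polynomial windows* if, for each fixed frame and each $p$, it is uniform over cubes $Q$ of side $R$ with that frame and $|x_Q|\le R^p$. We use two properties of a medium.

* $X$ is *averaging* if there is a probability measure $\pi$ on $K$ such that $|Q|^{-1}\int_Q\phi(X)\to\int\phi\,d\pi$ on polynomial windows, for all $\phi\in C(K)$.
* $X$ *homogenizes* $g$ if $R^{1-d}\mathcal M(g(X),Q)$ converges on polynomial windows to a limit depending only on $z,z',\nu$. We call this limit $\operatorname{Hom}g(z,z',\nu)$.

If $g$ does not depend on $s$, we write $\operatorname{Rel}g$ for $\operatorname{Hom}g$. It equals $\mathcal M(g,Q)$ for a unit cube, and is the $BV$-elliptic envelope of $g$.

### 1.3 Results

Suppose each $X_k$ is averaging, with measure $\pi_k$, and let $\pi^{>k}=\pi_{k+1}\otimes\dots\otimes\pi_N$. For $s\in K_1\times\dots\times K_k$ define
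$$
A_k(s,\sigma)=\iint A\big((s,t),(s,t'),\sigma\big)\,d\pi^{>k}(t)\,d\pi^{>k}(t'),
$$
$$
\psi_k(s;z,z',\nu)=\int_{S^{d-1}}A_k(s,\sigma)[z-z']\,|\sigma\cdot\nu|\,d\mathcal H(\sigma).
$$
Let $\operatorname{Hom}_k$ denote homogenization by $X_k$ in the variable $s_k$, with $s_1,\dots,s_{k-1}$ frozen. Define
$$
\boxed{\ g_n=\tau_n\psi_n,\qquad g_k=\tau_k\psi_k+\operatorname{Hom}_{k+1}g_{k+1}\ \ (0\le k<n),\qquad \varphi=\operatorname{Rel}g_0 .\ }\tag{1}
$$
Let $F(u)=E_\varphi(u,\Omega)$ for $u\in BV(\Omega;Z)$, and $F(u)=\infty$ otherwise.

**Theorem 1.** *Assume that each $X_k$ is averaging and, for $k\le n$, homogenizes the densities to which it is applied in (1). Then $F_\varepsilon$ Γ-converges to $F$ in $L^1(\Omega)$. More precisely:*

1. *A sequence with bounded energy has a subsequence converging in $L^1_{\rm loc}(\Omega)$ to an element of $BV(\Omega;Z)$. In the lattice case one first subtracts constants in $\mathbb Z^m$.*
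2. *If $u_\varepsilon\to u$ in $L^1_{\rm loc}(\Omega)$, then $\liminf F_\varepsilon(u_\varepsilon)\ge F(u)$.*
3. *For each $u$ there are $u_\varepsilon\to u$ in $L^1(\Omega)$ with $F_\varepsilon(u_\varepsilon)\to F(u)$.*

*In the finite case the compactness and the Γ-convergence also hold in $L^2(\Omega)$.*

A random medium has *finite range* if it has a deterministic modulus of continuity and
$$X(i+y)=\Phi\big(y,(\xi_{i+j})_{|j|\le j_0}\big)\qquad(i\in\mathbb Z^d,\ y\in[0,1)^d),$$
with $\Phi$ measurable and the $\xi_i$ independent and identically distributed.

**Theorem 2.** *Let each $X_k$ be periodic, Bohr almost periodic, or random of finite range. Then the hypotheses of Theorem 1 hold almost surely, and $\varphi$ is deterministic.*

**Corollary 3.** *Let $Z=\{\pm1\}$ and $A_\varepsilon=a(x/\delta,y/\delta)$, with $a$ continuous, positive and $\mathbb Z^d$-periodic in each variable. Let $\lambda$ be as in §1.1. Then*
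$$
\varphi(\nu)=8\omega_{d-1}\big((1-\lambda)\,a_{\hom}(\nu)+\lambda\bar a\big),
$$
*where $a_{\hom}$ is the homogenized surface tension of the perimeter with weight $a(y,y)$.*

For $d=1$ we have $a_{\hom}=\min a(t,t)$, which is the theorem of [7]. For $N=0$ and $d=2$, formula (1) gives the line tension of [11].

Section 7 shows that the nesting in (1) cannot be replaced by a weighted sum over scales. It also shows that the formula can fail for stationary mixing media, even when correlations decay at an arbitrarily high polynomial rate. For local surface energies, by contrast, stationarity and ergodicity suffice [9].

The main tool is Proposition 7. In each range of scales, it finds a scale of nearly average energy at which almost all of the interface is flat and separates exactly two phases. Selecting a scale where a monotone quantity is nearly constant is an idea used in [11] and in quantitative differentiation [10]. The dyadic monotonicity we use goes back to [5]. We apply it with the *discrete metric* on $Z$, which rules out stacks of parallel interfaces as well as oscillations.

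## 2. Cell problems

We use the density theorem of Braides–Conti–Garroni [6] in the following form.

**(P)** *Let $D$ be bounded and Lipschitz, and let $v\in BV(D;Z)$ take finitely many values. There are polyhedral $v_j\to v$ in $L^1(D)$, constant outside a bounded set, with $E_f(v_j,\overline D)\to E_f(v,D)$ for every continuous integrand $f$.*

Their theorem gives $C^1$ diffeomorphisms $\Phi_j$ tending to the identity in $C^1$ with $|D(v\circ\Phi_j-v_j)|\to0$. One applies it in a large cube, after extending $v$ with no jump on $\partial D$. If $f\le C|z-z'|$, then (P) extends to all $v\in BV(D;\mathbb Z^m)$ by componentwise truncation and dominated convergence.

In the lattice case, a jump $b$ of a polyhedral function can be *split*. Over all but a small part of the face, insert $|b|_1-1$ thin parallel layers whose values follow a monotone lattice path. If the layers are thin and the uncovered part is small, the cost per unit area is at most $M|b|$. Here $M$ depends only on $m$ and the upper bound for $g$. In the finite case, choose $M$ with $g\le M|z-z'|$. In both cases put
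$$\tilde g=\min\{g,M|z-z'|\}.$$

**Lemma 4.** *Let $f=g(Y)$ and $\tilde f=\tilde g(Y)$. For a cube $Q$ of side $R$, $v\in BV(Q;Z)$ and $0<\theta<1/2$,*
$$
\mathcal M(f,Q)\le E_{\tilde f}(v,Q)+C\theta|z-z'|R^{d-1}+\frac C{\theta R}\|v-H_Q\|_{L^1(Q)} .
$$

*Proof.* By (P) we may take $v$ polyhedral. By Fubini's theorem there is a concentric cube $Q'$, of side between $(1-\theta)R$ and $R$, with $\int_{\partial Q'}|v-H_Q|\le C(\theta R)^{-1}\|v-H_Q\|_{L^1(Q)}$. Replace $v$ by $H_Q$ outside $Q'$. The $\tilde f$-energy of the result is bounded by the right-hand side. In the lattice case, split the jumps wherever $f>\tilde f$. Since $f$ is continuous, subdividing the faces finely does this with arbitrarily small error. ∎

Taking $v=H_Q$ for the upper bound, and slicing in the direction $\nu$ for the lower bound, we get
$$
c|z-z'|R^{d-1}\le\mathcal M(f,Q)\le M|z-z'|R^{d-1}.\tag{2}
$$
Suppose $Q\Subset Q'$, their centres and sides differ by at most $\theta R$, and their frames differ by at most $\theta\le1$. Extending a competitor by $H_{Q'}$ gives
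$$
\mathcal M(f,Q')\le\mathcal M(f,Q)+C_{z-z'}\,\theta R^{d-1}.\tag{3}
$$
Hence $\operatorname{Hom}g$ is continuous in $\nu$. It is also monotone and positively homogeneous in $g$. Together with (2), this shows that all functions in (1) are densities. It also shows that the convergence defining $\operatorname{Hom}_k$ is uniform in the frozen variables.

For polyhedral $v$ we take $S_v$ closed. Let $\operatorname{Sing}(v,r)$ be the set of $x\in S_v$ such that $v$ is not flat in $B_r(x)$. Such a point lies on one hyperplane of the arrangement and within distance $r$ of another. So, for fixed $v$, this set has area $O(r)$ in bounded regions.

The next lemma gives almost minimizers whose local complexity does not grow with the cube.

**Lemma 5.** *Fix a density $g$, a modulus of continuity, wells $z\ne z'$, a frame, and $\eta>0$. There are a constant $C_0$ and finite sets of wells and of normals with the following property.*

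*Let $Q$ have this frame and sufficiently large side $R$, and let $Q^+$ be the concentric cube of side $R+C_0$. There is a finite family $\mathcal V(Q)$ of polyhedral functions, using only those wells and normals, such that:*

*(a) Each $v\in\mathcal V(Q)$ equals $H_Q$ outside $Q^+$ and within distance $1$ of $\partial Q^+$. For all $x$ and $r\le1$,*
$$\mathcal H(S_v\cap B_1(x))\le C_0,\qquad \mathcal H(\operatorname{Sing}(v,r))\le C_0\,r\,\mathcal H(S_v\cap Q^+).$$

*(b) For every $Y$ with the given modulus, and $f=g(Y)$,*
$$\min_{v\in\mathcal V(Q)}E_f(v,Q^+)\le(1+\eta)\mathcal M(f,Q).$$

*Proof.* Take a competitor $v$ with energy $E\le(1+\eta)\mathcal M(f,Q)$, and extend it by $H_Q$. We modify it three times, each time losing a factor $1+O(\eta)$.

*Finite range.* In the lattice case, let $t\ge t_0:=\max\{1,|z|_\infty,|z'|_\infty\}$ and replace $v$ by $0$ where $|v|_\infty>t$. The new jumps have size at most $Ct$. They lie on the set $J_t$ where exactly one of $|v^\pm|_\infty$ exceeds $t$. Since $\int\mathcal H(J_t)\,dt\le CE$, some $t\in[t_0,t_1]$ satisfies
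$$t\,\mathcal H(J_t)\le CE/\log(t_1/t_0).$$
Choose $t_1$ large and split the new jumps. Now $v$ takes values in a finite set $Z'$ independent of $Q$ and $Y$. In the finite case let $Z'=Z$.

*Walls.* Use the unit grid parallel to $Q$ with a vertex at $x_Q$. Then $H_Q$ is constant on each grid cube. Given integers $l$ and $j$, call a grid cube a *wall* if one of its indices is congruent to $j$ modulo $l$. On each wall $q$, replace $v$ by its most frequent value.

By the relative isoperimetric and trace inequalities, the inner trace on $\partial q$ changes on a set of area at most $C\mathcal H(S_v\cap q)$. Each cube is a wall for at most $d$ residues $j$. So for some $j$ the energy increases by at most $C_{Z'}E/l$. Fix $l$ large.

*Rooms.* The complement of the closed walls consists of cubes $D$ of side $l-1$ with disjoint closures, which we call rooms. Up to translation, there are finitely many possible outer traces on $\partial D$. By the Arzelà–Ascoli theorem, $f|_{\overline D}$ is, up to translation, within a factor $1+\eta$ of one of finitely many integrands.

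For each such trace and integrand, fix a $Z'$-valued polyhedral filling that minimizes the energy on $\overline D$ up to a factor $1+\eta$. This is possible because a constant trace has a filling of zero energy, while for any other trace the infimum is positive by the trace inequality. Use these fillings in all rooms that meet $Q$.

Let $\mathcal V(Q)$ consist of all functions built from a residue $j$, wall values in $Z'$ and the listed fillings, and equal to $H_Q$ on walls and rooms that do not meet $Q$. Passing from $Q$ to $Q^+$ costs $O(R^{d-2})$. By (2), this proves (b) after renaming $\eta$.

For a grid cube $q$, the restriction of $v\in\mathcal V(Q)$ to the concentric block $3q$ belongs, up to translation, to a finite list independent of $Q$. Hence $\mathcal H(S_v\cap3q)\le C$ and $\mathcal H(\operatorname{Sing}(v,r)\cap\bar q)\le Cr\,\mathcal H(S_v\cap3q)$. Summing over $q$ gives (a) for $C_0$ large. ∎

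## 3. Flatness at a good scale

For dyadic $r\in2^{\mathbb Z}$, define the following integrals over pairs in $\Omega\times\Omega$:
$$
e(u,r)=\frac1{\log2}\iint_{r/2<|x-y|\le r}\frac{A_\varepsilon(x,y)[u(x)-u(y)]}{|x-y|^{d+1}},\qquad
q(u,r)=\frac1{r^{d+1}}\iint_{|x-y|\le r}|u(x)-u(y)|^2 .
$$
The nonlocal part of $F_\varepsilon(u)$ is $\frac{\log 2}L\sum_re(u,r)$. Also $\sum_rq(u,r)\le CLF_\varepsilon(u)$.

Fix $\kappa>0$ smaller than a quarter of every positive $\tau_k$. For $0\le k\le n$, let $\mathcal R_k$ be the set of dyadic $r$ with
$$\varepsilon^{\lambda_k+\tau_k-\kappa}\le r\le\varepsilon^{\lambda_k+\kappa}.$$
If $\tau_k>0$, it has $(\tau_k-2\kappa)L/\log2+O(1)$ elements. Only $\tau_0$ can vanish, and then $\mathcal R_0$ is empty. Terms $o(1)$ refer to $\varepsilon\to0$ with all other parameters fixed.

### 3.1 Projection onto the wells, and compactness

Assume $F_\varepsilon(u_\varepsilon)\le C$. Let $w(x)=w_\varepsilon(x)$ be a measurable choice of a well nearest to $u_\varepsilon(x)$. For small $t>0$ we have $|u_\varepsilon-w|^2\le t^2+C_tW(u_\varepsilon)$, so $\|u_\varepsilon-w\|_{L^2}\to0$. Moreover
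$$
A_\varepsilon[w(x)-w(y)]\le(1+Ct)A_\varepsilon[u_\varepsilon(x)-u_\varepsilon(y)]+C_t\big(W(u_\varepsilon(x))+W(u_\varepsilon(y))\big).
$$
If both values of $u_\varepsilon$ are within $t$ of $Z$, this follows from the separation of the wells. Otherwise the last bracket is bounded below. We then use that $w$ is bounded in the finite case, and that $u_\varepsilon-w$ is bounded in the lattice case.

Since $\int W(u_\varepsilon)\le C\varepsilon L$ and $t$ is arbitrary, uniformly for $r\ge\varepsilon^{1-\kappa/4}$ we get
$$
e(w,r)\le(1+o(1))\,e(u_\varepsilon,r)+o(1),\qquad q(w,r)\le Cq(u_\varepsilon,r)+o(1).\tag{4}
$$
Consequently there is a dyadic $\rho\in[\varepsilon^{1-\kappa/4},\varepsilon^{1-\kappa/2}]$ with $q(w,\rho)\le C_\kappa$.

Let $\Theta$ be a smooth radial mollifier that is positive exactly on $B_1$. Put $\bar w=w*\Theta_\rho$ on $\Omega_\rho=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\rho\}$. Since $|z-z'|\le C|z-z'|^2$ on $Z$,
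$$
\int_{\Omega_\rho}\big(|\nabla\bar w|+\rho^{-1}|\bar w-w|\big)\le Cq(w,\rho)\le C_\kappa .\tag{5}
$$
Poincaré's inequality and $BV$ compactness now prove Theorem 1(1). Any limit is $Z$-valued with finite total variation, and so lies in $BV(\Omega;Z)$ because $\Omega$ is Lipschitz. In the finite case $w$ is bounded. Convergence in $L^1_{\rm loc}$ and in $L^2(\Omega)$ are then equivalent for sequences of bounded energy.

### 3.2 Rigidity

For a ball $B$ and $w:B\to Z$, define the *defect*
$$
\operatorname{Def}(w,B)=\big|\{(x,h):\ x\pm h\in B,\ w(x)\notin\{w(x-h),w(x+h)\}\}\big| .
$$

**Lemma 6.** *Given $B$, $T$ and $\theta>0$, there is $\eta>0$ with the following property. Suppose $\operatorname{Def}(w,B)\le\eta$, and $\|w-\bar w\|_{L^1(B)}\le\eta$ for some $\bar w$ with $\|\nabla\bar w\|_{L^1(B)}\le T$. Then $\|w-H\|_{L^1(B)}\le\theta$ for some flat $H$, possibly constant on $B$.*

*Proof.* Argue by contradiction, subtracting constants in the lattice case. By $BV$ compactness and Fatou's lemma, it suffices to show that a function $w$ with zero defect is flat.

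Let $E$ be a union of level sets of $w$. The set $O=\{x:(1_E*1_E)(2x)>0\}$ is open. Zero defect means that $O\subset E$ up to a null set, so every point of $O$ is a density point of $E$. Conversely, $O$ contains the midpoint of any two density points of $E$, distinct or not. Thus $O$ is the set of density points. It is open and midpoint convex, hence convex.

Apply this to a level set and to its complement. Every level set of positive measure is then the intersection of $B$ with a half-space, up to a null set. If $E_1,E_2$ are two such level sets, their union is also convex up to a null set. Their closures therefore meet inside $B$. Two half-spaces whose boundaries meet inside $B$, and which are disjoint in $B$, are complementary. So there is no third phase. ∎

Fix a power of two $\Lambda\ge5+\sqrt d$.

**Proposition 7.** *Let $\tau_k>0$. There are $r\in\mathcal R_k$, a $Z$-valued $BV$ function $v$ on the $3r$-neighbourhood of $U=\Omega_{4\Lambda r}$, a Borel set $\Sigma\subset S_v\cap U$, and numbers $\theta_\varepsilon\to0$ such that the following hold.*

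*(a) With $C$ independent of $\kappa$,*
$$e(w,r)\le\frac1{\#\mathcal R_k}\sum_{r'\in\mathcal R_k}e(u_\varepsilon,r')+C\kappa+o(1).$$

*(b) $\|v-w\|_{L^1(U)}\le C_\kappa r$, $\ \int_{S_v\cap U}|v^+-v^-|^2\,d\mathcal H\le C_\kappa$, and $|Dv|(U\setminus\Sigma)\to0$.*

*(c) $\mathcal H(\Sigma\cap B_r(y))\le(1+\theta_\varepsilon)\omega_{d-1}r^{d-1}$ for every $y$.*

*(d) For $x\in\Sigma$, let $H_x$ be the flat function with interface through $x$, values $v^\pm(x)$ and normal $\nu_v(x)$. In $B_{3r}(x)$ we have $v=H_x$ outside the $\theta_\varepsilon r$-neighbourhood of that interface. Moreover*
$$\|w-H_x\|_{L^1(B_{3r}(x))}\le\theta_\varepsilon|v^+(x)-v^-(x)|\,r^d .$$

*Proof.* **Step 1: the scale.** Extend $w$ by a constant well outside $\Omega$, and put
$$D(h)=|\{x:w(x+h)\ne w(x)\}|,\qquad P(r)=r^{-d-1}\int_{B_r}D(h)\,dh.$$
The quantity $1_{a\ne b}+1_{b\ne c}-1_{a\ne c}$ is nonnegative, and is at least $1$ if $b\notin\{a,c\}$. Hence
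$$
\begin{aligned}
P(r)-P(2r)&=\frac1{2r^{d+1}}\int_{B_r}\big(2D(h)-D(2h)\big)\,dh\\
&\ge\frac1{2r^{d+1}}\big|\{(x,h):|h|<r,\ w(x)\notin\{w(x-h),w(x+h)\}\}\big| .
\end{aligned}\tag{6}
$$
Since $|\Omega\triangle(\Omega+h)|\le C|h|$, we have $P(\rho)\le Cq(w,\rho)+C\le C_\kappa$.

Choose $r\in\mathcal R_k$ minimizing the sum of nonnegative terms
$$
e(w,r)+\kappa\,q(w,2\Lambda r)+\sqrt L\,\big(P(\Lambda r)-P(2\Lambda r)\big).
$$
The average over $\mathcal R_k$ of the second term is at most $C\kappa$. The third term telescopes, and its average is at most $C_\kappa L^{-1/2}$. With (4), this proves (a) and gives
$$
q(w,2\Lambda r)\le C_\kappa,\qquad P(\Lambda r)-P(2\Lambda r)\le CL^{-1/2}.\tag{7}
$$

**Step 2: most cubes are flat.** Consider the cubes $Q$ of a grid of side $r$ whose centres lie in $\Omega_{2\Lambda r}$. The balls $B_Q=B_{\Lambda r}(x_Q)$ have bounded overlap. By (5)–(7) and $\rho/r\to0$,
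$$
\sum_Q\Big(r^{-2d}\operatorname{Def}(w,B_Q)+r^{-d}\|w-\bar w\|_{L^1(B_Q)}\Big)=o(r^{1-d}),\qquad
\sum_Qr^{1-d}\|\nabla\bar w\|_{L^1(B_Q)}\le C_\kappa r^{1-d}.
$$
Call $Q$ *good* if $\|w-H\|_{L^1(B_Q)}\le\theta r^d$ for some flat $H$, and *bad* otherwise. For fixed $\theta$ and $T$, the rescaled Lemma 6 and Chebyshev's inequality bound the number of bad cubes by $(C_\kappa/T+o(1))r^{1-d}$. Since $T$ is arbitrary, this number is $o(r^{1-d})$. We now let $\theta\to0$ so slowly that this remains true.

**Step 3: the partition.** Let $z_Q\in Z$ minimize $\int_{B_Q}|w-z|^2$, and write the minimum as $r^do_Q$. Comparing with $z=w(y)$ and averaging over $y\in B_Q$ gives
$$
r^{d-1}\sum_Qo_Q\le Cq(w,2\Lambda r)\le C_\kappa .\tag{8}
$$
On bad cubes set $v=z_Q$. On good cubes let $v(x)$ be a well $z$ maximizing
$$p_z(x)=(1_{\{w=z\}}*\Theta_r)(x).$$
Let $\Sigma$ consist of the points of $S_v\cap U$ at distance more than $3r$ from all bad cubes.

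Take a good cube and rescale to $r=1$. Let $H$ have values $z,z'$ and interface $\{x\cdot\nu=t\}$. On $B_{\Lambda-1}(x_Q)$,
$$
p_z+p_{z'}\ge1-C\theta,\qquad\|p_z-p_{z'}-\chi(x\cdot\nu-t)\|_{C^1}\le C\theta ,
$$
where $\chi$ is a fixed smooth, odd, nondecreasing function with $\chi'(0)>0$.

Thus the maximizing well is $z$ or $z'$, according to the sign of $p_z-p_{z'}$. The zero set of this function lies within $C\theta$ of the hyperplane, and on it the gradient is $\chi'(0)\nu+O(\theta)$. By the implicit function theorem, the part of the zero set in $B_{\Lambda-2}(x_Q)$ lies on a single graph over the hyperplane, with $C^1$ norm at most $C\theta$.

For $x\in\Sigma$, the ball $B_{3r}(x)$ meets only good cubes, so this description applies to $v$ in the whole ball. This proves (d) with $\theta_\varepsilon=C\theta$. It also proves (c), since a ball $B_r(y)$ containing $x\in\Sigma$ lies in $B_{2r}(x)$. Finally, the jump set of $v$ has area at most $Cr^{d-1}$ in every closed grid cube.

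**Step 4: proof of (b).** If $v$ takes the value $z$ in a good cube $Q$, then $p_z\ge1/3$ somewhere in $Q$. So $w=z$ on a subset of $B_Q$ of measure at least $cr^d$, and $|z-z_Q|^2\le Co_Q$. For touching cubes, $|z_Q-z_{Q'}|^2\le C(o_Q+o_{Q'})$.

Therefore $\int_Q|v-w|\le C\int_Q|v-w|^2\le Cr^do_Q$. The squared jumps in $\overline Q$ are at most $C\sum o_{Q'}$, summed over the cubes $Q'$ touching $Q$. The first two bounds in (b) follow from (8). By Step 2, $\mathcal H(S_v\cap U\setminus\Sigma)\to0$. The Cauchy–Schwarz inequality gives the last assertion. ∎

### 3.3 The energy of a flat disc

Let $T_r(x,\nu)$ be the set of pairs $(y,y')$ with $r/2<|y-y'|\le r$ whose segment meets the disc $B_r(x)\cap(x+\nu^\perp)$.

**Lemma 8.** *Uniformly in $r\in\mathcal R_k$, in $\nu$, and for bounded $x$ and $z-z'$,*
$$
\frac1{\log2}\iint_{T_r(x,\nu)}\frac{A_\varepsilon(y,y')[z-z']}{|y-y'|^{d+1}}\,dy\,dy'=\omega_{d-1}r^{d-1}\big(\psi_k(Y_k(x);z,z',\nu)+o(1)\big).
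$$

*Proof.* It suffices to consider sequences along which $z-z'$ is fixed, $\nu$ converges and $Y_k(x)\to s$. Since $r/\delta_k\to0$, we have $Y_k(x+r\xi)\to s$ locally uniformly in $\xi$.

For $\phi_j\in C(K_j)$ we claim that, weakly* in $L^\infty_{\rm loc}$,
$$\prod_{j>k}\phi_j\big(X_j((x+r\xi)/\delta_j)\big)\rightharpoonup\prod_{j>k}\int\phi_j\,d\pi_j .$$
Let $j$ be the largest index present. In the original variable, use cubes of side $(\delta_j\min\{r,\delta_{j-1}\})^{1/2}$. On these cubes the other factors, and any continuous test function of $\xi$, are asymptotically constant. After division by $\delta_j$, the cubes have side at least $\delta_j^{-c}$ for some $c>0$, and centres of size $O(\delta_j^{-1})$. They therefore lie in a polynomial window, and we may replace the $j$-th factor by its mean. Repeating this proves the claim.

By partitions of unity, $A(s,t,\sigma)$ is a uniform limit of finite sums of products $B(\sigma)\prod_j\phi_j(s_j)\phi'_j(t_j)$ with $B$ bounded. Hence
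$$A_\varepsilon(x+r\xi,x+r\xi')\rightharpoonup A_k\Big(s,\frac{\xi'-\xi}{|\xi'-\xi|}\Big)$$
weakly* as a function of $(\xi,\xi')$. The indicator of $T_1(0,\nu)$ depends continuously on $\nu$ in $L^1$, so we can pass to the limit in the integral. For fixed $h$, the set of $\xi$ with $(\xi,\xi+h)\in T_1(0,\nu)$ has measure $\omega_{d-1}|h\cdot\nu|$. Integrating over $1/2<|h|\le1$ gives the result. ∎

## 4. The lower bound

Let $u_\varepsilon\to u$ in $L^1_{\rm loc}$. Pass to a subsequence realizing the lower limit, which we may assume finite. Then $u\in BV(\Omega;Z)$ by §3.1.

Let $k_0=0$ if $\tau_0>0$, and $k_0=1$ otherwise. For $k_0\le k\le n$, Proposition 7 gives $r_k,v_k,U_k,\Sigma_k$. Put
$$G_k=E_{\tilde g_k(Y_k)}(v_k,U_k),\qquad G_{n+1}=0.$$
These numbers are bounded, by (b). We claim that
$$
G_k\le\tau_k\,e(w,r_k)+G_{k+1}+o(1).\tag{9}
$$

Write $r=r_k$ and $v=v_k$. Fix $J$, and let $\Sigma^J=\{x\in\Sigma_k:|v^+-v^-|\le J\}$. In (10) and (11), densities are evaluated at $(Y_k(x);v^+(x),v^-(x),\nu_v(x))$.

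**Energy at scale $r$.** Consider the measure on pairs whose total mass is $e(w,r)$. Restrict it to pairs whose segment meets $\overline{S_v}$, and push it forward to the first meeting point. The resulting measure $\mu_1$ has mass at most $e(w,r)$.

Let $x\in\Sigma^J$. Remove from $T_r(x,\nu_v(x))$ the following pairs:

* those with an endpoint within $\sqrt{\theta_\varepsilon}\,r$ of the tangent plane;
* those crossing this plane outside $B_{(1-\sqrt{\theta_\varepsilon})r}(x)$;
* those with an endpoint where $w\ne H_x$.

By (d), the removed set has measure $o(r^{2d})$. Each remaining segment first meets $\overline{S_v}$ inside $B_r(x)$, and $w$ takes the two values $v^\pm(x)$ at its ends. Lemma 8 gives, uniformly on $\Sigma^J$,
$$
\mu_1(B_r(x))\ge\omega_{d-1}r^{d-1}(\psi_k-o(1)).\tag{10}
$$

**Energy at smaller scales.** For $k<n$, define a measure on $U_{k+1}$ by
$$
\mu_2(D)=E_{\tilde g_{k+1}(Y_{k+1})}(v_{k+1},D)+(r\,r_{k+1})^{-1/2}\int_D|v_{k+1}-w| .
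$$
Its mass is $G_{k+1}+o(1)$, by (b) and $r_{k+1}/r\to0$. We show that, uniformly on $\Sigma^J$,
$$
\mu_2(B_r(x))\ge\omega_{d-1}r^{d-1}(\operatorname{Hom}_{k+1}g_{k+1}-o(1)).\tag{11}
$$

Take any sequence $x_\varepsilon\in\Sigma^J$, and note that $B_r(x_\varepsilon)\subset U_{k+1}$. We may assume that $r^{1-d}\mu_2(B_r(x_\varepsilon))$ is bounded. Pass to a subsequence, subtracting constants in the lattice case, so that $v^\pm(x_\varepsilon)$ are fixed wells $z,z'$, the normals tend to $\nu$, and $Y_k(x_\varepsilon)\to s$.

The second term of $\mu_2$ gives
$$r^{-d}\int_{B_r(x_\varepsilon)}|v_{k+1}-w|\le C(r_{k+1}/r)^{1/2}\to0 .$$
With (d), it follows that $v_{k+1}(x_\varepsilon+r\,\cdot)$ converges in $L^1(B_1)$ to the flat function with data $z,z',\nu$ and interface $\nu^\perp$.

Cover all but an arbitrarily small part of $B_1\cap\nu^\perp$ by finitely many disjoint cubes $Q\subset B_1$, centred on $\nu^\perp$ and with normal $\nu$. Apply Lemma 4 in each $Q_\varepsilon=x_\varepsilon+rQ$. Since $Y_k\to s$ uniformly there, we get
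$$
\mu_2(Q_\varepsilon)\ge\delta_{k+1}^{d-1}\,\mathcal M\big(g_{k+1}(s,X_{k+1}),\,Q_\varepsilon/\delta_{k+1}\big)-o(r^{d-1}).
$$
The cube $Q_\varepsilon/\delta_{k+1}$ has side at least $\varepsilon^{-\kappa/2}$ and centre of size $O(1/\varepsilon)$. It lies in a polynomial window, so the homogenization hypothesis applies. Summing over the cubes proves (11).

**Proof of (9).** By Fubini's theorem and (c), every finite measure $\mu$ satisfies
$$\int_{\Sigma^J}\mu(B_r(x))\,d\mathcal H(x)\le(1+\theta_\varepsilon)\omega_{d-1}r^{d-1}\mu(\mathbb R^d).$$
Apply this to $\tau_k\mu_1+\mu_2$, with $\mu_2=0$ if $k=n$. By (10), (11) and (1),
$$E_{g_k(Y_k)}(v,\Sigma^J)\le\tau_ke(w,r)+G_{k+1}+o(1).$$
By (b), the rest of $G_k$ is at most $M|Dv|(U_k\setminus\Sigma^J)\le C_\kappa/J+o(1)$. Since $J$ is arbitrary, (9) follows.

Summing (9) and using (a), we obtain
$$
G_{k_0}\le F_\varepsilon(u_\varepsilon)+C\kappa+o(1),\tag{12}
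$$
with $C$ independent of $\kappa$.

**The macroscopic scale.** We finish by blow-up [13]. We have $v_{k_0}\to u$ in $L^1_{\rm loc}$. Let $\mu$ be a weak* limit in $\Omega$ of the surface measures whose masses are $G_{k_0}$. Let $x$ be a jump point of $u$. Let $Q_t$ be a small cube of side $t$ centred at $x$, with data $u^\pm(x),\nu_u(x)$. Then
$$\lim_{\varepsilon\to0}\mathcal M(g_{k_0}(Y_{k_0}),Q_t)\ge t^{d-1}\varphi .$$
For $k_0=0$ this is the definition of $\varphi$. For $k_0=1$ the limit is $t^{d-1}\operatorname{Hom}_1g_1=t^{d-1}g_0$, and $g_0\ge\varphi$. Lemma 4 now gives
$$
t^{1-d}\mu(\overline{Q_t})\ge\varphi-C\theta|u^+(x)-u^-(x)|-\frac C{\theta t^d}\|u-H_{Q_t}\|_{L^1(Q_t)} .
$$
Let $t\to0$ and then $\theta\to0$. By differentiation of measures, $\mu\ge\varphi\,\mathcal H|_{S_u}$. So (12) gives $F(u)\le\liminf F_\varepsilon(u_\varepsilon)+C\kappa$. Letting $\kappa\to0$ proves Theorem 1(2). ∎

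## 5. The upper bound

Let $F''$ be the Γ-upper limit in $L^1(\Omega)$. It is lower semicontinuous. We first show that
$$
F''(v_0)\le E_{g_0}(v_0,\overline\Omega)\tag{13}
$$
for every polyhedral $v_0$ that is constant outside a bounded set. Fix $\eta>0$, and a cutoff $\zeta\in C_c(\mathbb R^d;[0,1])$ equal to $1$ near $\overline\Omega$. In this section, constants may depend on $v_0$ and $\eta$, but not on $\varepsilon$ or $\kappa$.

**Step 1: nested partitions.** Put $\ell_k=\delta_k^{1-\kappa/2}$ for $1\le k\le n$. Then $\ell_k/\delta_{k-1}\to0$. We construct polyhedral functions $v_1,\dots,v_n$, constant outside a fixed bounded set, with the following properties for small $\varepsilon$.

(i) The values and normals of $v_k$ lie in fixed finite sets, and $\mathcal H(S_{v_k})\le C$.

(ii) $\mathcal H(\operatorname{Sing}(v_k,r_\varepsilon))\to0$ whenever $r_\varepsilon/\delta_k\to0$.

(iii) $\|v_k-v_{k-1}\|_{L^1}\le C\ell_k$, and
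$$
\int_{S_{v_k}}\zeta\,g_k(Y_k)\,d\mathcal H\le(1+\eta)\int_{S_{v_{k-1}}}\zeta\,(\operatorname{Hom}_kg_k)(Y_{k-1})\,d\mathcal H+o(1).
$$

Properties (i) and (ii) hold for $v_0$. Suppose $v_{k-1}$ is given, and fix a frame for each of its normals. Along each hyperplane carrying a face, place a grid of cubes of side $\ell_k$ centred on the hyperplane. Call such a cube a *tile* if $v_{k-1}$ is flat, with that hyperplane as interface, in the concentric ball of radius $2\sqrt d\,\ell_k$.

The tiles are disjoint, and there are at most $C\ell_k^{1-d}$ of them. Up to a null set they cover $S_{v_{k-1}}\setminus\operatorname{Sing}(v_{k-1},3\sqrt d\,\ell_k)$. By (ii), the uncovered area tends to zero.

Write a tile as $\delta_kQ^+$, and let $s$ be the value of $Y_{k-1}$ at its centre. Insert the rescaled function given by Lemma 5 for the density $g_k$ and the map $Y=(s,X_k)$. Outside the tiles keep $v_{k-1}$. This defines $v_k$.

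The cubes $Q$ have side comparable to $\delta_k^{-\kappa/2}$ and centres of size $O(\delta_k^{-1})$, so they lie in a polynomial window. Also, $Y_{k-1}$ and $\zeta$ oscillate by $o(1)$ on a tile. Thus the $g_k(Y_k)$-energy in a tile is at most
$$(1+\eta+o(1))\,\ell_k^{d-1}(\operatorname{Hom}_kg_k)(s),$$
uniformly over the tiles. This gives (i) and (iii). By Lemma 5(a), $\mathcal H(\operatorname{Sing}(v_k,r))\le Cr/\delta_k+o(1)$ for $r\le\delta_k$. This gives (ii).

Put $\Psi_k=\int_{S_{v_k}}\zeta\,\psi_k(Y_k)\,d\mathcal H$. Iterating (iii) with (1) yields
$$
\sum_{k=0}^n\tau_k\Psi_k\le(1+\eta)^n\int_{S_{v_0}}\zeta g_0\,d\mathcal H+o(1).\tag{14}
$$

**Step 2: energy at one scale.** We show that $e(v_k,r)\le\Psi_k+o(1)$, uniformly for $r\in\mathcal R_k$.

As in Section 4, push the scale-$r$ pair energy of $v_k$ forward to the first point where the segment meets $S_{v_k}$. This time use all pairs in $\mathbb R^d\times\mathbb R^d$, and call the resulting measure $\mu$. For $D\subset S_{v_k}$, the set of $y$ such that $[y,y+h]$ meets $D$ has measure at most $|h|\mathcal H(D)$. Hence $\mu\le C\mathcal H|_{S_{v_k}}$, and $\mu(\operatorname{Sing}(v_k,4r))=o(1)$ by (ii).

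For $x\in S_{v_k}\setminus\operatorname{Sing}(v_k,3r)$, Lemma 8 gives
$$\mu(B_r(x))=\omega_{d-1}r^{d-1}(\psi_k+o(1)).$$
Multiply by $\zeta(x)$ and integrate over these $x$. If $y\in S_{v_k}\setminus\operatorname{Sing}(v_k,4r)$ is within $r$ of $\Omega$, then $S_{v_k}\cap B_r(y)$ is a full disc of such points, and $\zeta=1$ on it. By Fubini's theorem, the set of these $y$ has $\mu$-measure at most $\Psi_k+o(1)$. Every pair in $\Omega\times\Omega$ is sent to a point within $r$ of $\Omega$, so the assertion follows.

**Step 3: smoothing.** Let $\Pi:\mathbb R^m\to\mathbb R^m$ be Lipschitz and equal to $z$ near each possible value $z$ of $v_n$. Set $u_\varepsilon=\Pi(v_n*\Theta_\varepsilon)$. Then $u_\varepsilon$ is bounded, $u_\varepsilon\to v_0$ in $L^1(\Omega)$, and
$$
|\{u_\varepsilon\ne v_n\}|\le C\|v_n*\Theta_\varepsilon-v_n\|_{L^1}\le C\varepsilon,\qquad\|\nabla u_\varepsilon\|_{L^1}\le C,\qquad\|\nabla u_\varepsilon\|_\infty\le C/\varepsilon .
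$$
So the potential term is $O(1/L)$, and $e(u_\varepsilon,r)\le C\min\{1,r/\varepsilon\}$. The scales outside $\bigcup_k\mathcal R_k$ therefore contribute at most $C\kappa+o(1)$ to $F_\varepsilon(u_\varepsilon)$.

For $r\in\mathcal R_k$, property (iii) gives $|\{u_\varepsilon\ne v_k\}|\le C(\varepsilon+\sum_{k<j\le n}\ell_j)=o(r)$. Hence $e(u_\varepsilon,r)=e(v_k,r)+o(1)$ uniformly. By Step 2 and (14),
$$F''(v_0)\le(1+\eta)^n\int_{S_{v_0}}\zeta g_0\,d\mathcal H+C\kappa .$$
Let $\kappa\to0$, then $\eta\to0$, and then let $\zeta$ decrease to $1_{\overline\Omega}$. This proves (13).

**Step 4: relaxation.** Let $u$ be polyhedral and constant outside a bounded set. Tile its faces as in Step 1 by cubes of side $\ell$. In each tile insert a rescaled almost minimizer for $\operatorname{Rel}g_0$, fixed independently of $\ell$. As $\ell\to0$, the resulting polyhedral functions converge to $u$ in $L^1$. By (13) and lower semicontinuity, $F''(u)\le E_\varphi(u,\overline\Omega)$.

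Since $\varphi\le M|z-z'|$, (P) now gives $F''\le F$ on $BV(\Omega;Z)$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Almost periodic media, including periodic ones, are averaging because almost periodic functions have uniform mean values. For a finite-range medium, Hoeffding's inequality applied to finitely many independent subfamilies bounds the probability of a fixed deviation of $|Q|^{-1}\int_Q\phi(X)$ by $Ce^{-cR^d}$. The Borel–Cantelli argument at the end of this section, applied to a countable dense set of $\phi$, then shows that $X$ is almost surely averaging.

Now fix a density $g$ and data $z,z',\nu$. Write $\mathcal M(Q)=\mathcal M(g(X),Q)$. Let $\overline{\mathcal M}$ be its expectation in the random case, and $\mathcal M$ itself otherwise.

**Convergence of $\overline{\mathcal M}$.** Given $\eta>0$, there is $\ell$ such that every ball of radius $\ell$ contains a vector $t$ with $\overline{\mathcal M}(Q+t)\le(1+\eta)\overline{\mathcal M}(Q)$ for all $Q$. One takes an almost period, or an integer vector in the random case.

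Let $Q$ and $Q'$ have normal $\nu$ and sides $T$ and $R$, with $\ell\ll T\ll R$. Their centres and frames are otherwise arbitrary. Cover the midplane of $Q'$, up to area $CTR^{d-2}$, by disjoint cubes in $Q'$ of side $T+4\ell$, parallel to $Q$ and centred on the midplane. Each contains a translate $Q+t$ as above, whose centre is within $\ell$ of its own. By (3),
$$
R^{1-d}\overline{\mathcal M}(Q')\le(1+\eta)T^{1-d}\overline{\mathcal M}(Q)+C(\ell/T+T/R).
$$
Take the supremum over $Q'$ and let $R\to\infty$. Then take the infimum over $Q$, let $T\to\infty$, and let $\eta\to0$. It follows that $R^{1-d}\overline{\mathcal M}(Q)$ tends to a limit $h$, uniformly over all cubes with normal $\nu$. This settles the deterministic cases.

In the random case we show that, for each frame, each $\eta>0$ and all large $R$,
$$
\mathbb P\big(|R^{1-d}\mathcal M(Q)-h|>\eta\big)\le Ce^{-cR},\tag{15}
$$
uniformly in the centre of $Q$.

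**Proof of (15) for $d\ge2$.** We use the following standard consequence of Talagrand's convex distance inequality [17]. Let $G$ be a function of finitely many independent variables. Suppose that for each $\xi$ there are $c_i(\xi)\ge0$ with $\sum_ic_i(\xi)^2\le V$ and
$$G(\xi')\le G(\xi)+\sum_ic_i(\xi)1_{\xi_i\ne\xi_i'}\quad\text{for all }\xi'.$$
Then $\mathbb P(|G-\operatorname{median}G|\ge t)\le4e^{-t^2/(4V)}$.

Take $G=\min_{v\in\mathcal V(Q)}E_{g(X)}(v,Q^+)$, with the deterministic family of Lemma 5. Then
$$
\mathcal M(Q^+)\le G\le(1+\eta)\mathcal M(Q).\tag{16}
$$
If $v$ is a minimizer for $\xi$, we may take $c_i=C\mathcal H(S_v\cap Q^+\cap B_C(i))$. Lemma 5(a) gives $c_i\le C$, and (2) gives $\sum_ic_i\le CR^{d-1}$. So we may take $V=CR^{d-1}$.

Thus $G$ is within $\eta R^{d-1}$ of its median, except with probability $4e^{-cR^{d-1}}$. Since $0\le G\le CR^{d-1}$, the same holds for the mean, with $2\eta$ in place of $\eta$. By (16),
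$$h-o(1)\le R^{1-d}\,\mathbb EG\le(1+\eta)h+o(1).$$
Using (16) again, we get the lower tail bound for $\mathcal M(Q)$ and the upper tail bound for $\mathcal M(Q^+)$. Every large cube can play either role, so (15) follows after renaming $\eta$.

**Proof of (15) for $d=1$.** Here $\mathcal M(I)$ is bounded, and does not increase when the interval $I$ grows. Suppose $\mathbb P(\mathcal M(I)<h')>0$ for some $I$. Every interval $Q$ of large length $R$ contains $cR$ independent integer translates of $I$, so $\mathbb P(\mathcal M(Q)\ge h')\le e^{-cR}$.

For $h'<h$ this contradicts $\overline{\mathcal M}\to h$. Hence $\mathcal M(I)\ge h$ almost surely. For $h'>h$ a suitable $I$ exists, and we obtain the upper tail bound.

**Conclusion.** Fix a countable dense set of frames. Apply the Borel–Cantelli lemma to (15) for each such frame, each pair of wells and each integer $p$, over integer sides $R$ and integer centres in $B_{R^p}$. For any $\theta>0$, every large cube in a polynomial window lies between two such cubes satisfying the hypotheses of (3). Since $h$ is continuous in $\nu$, the medium almost surely homogenizes $g$, with a deterministic limit.

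Apply this for $k=n,\dots,1$ and a countable dense set of frozen variables. Continuity of $\log g_k$ extends it to all frozen variables. No independence between different $X_k$ is needed. ∎

## 7. Consequences and counterexamples

**Proof of Corollary 3.** Since $\int_{S^{d-1}}|\sigma\cdot\nu|\,d\mathcal H=2\omega_{d-1}$, the stated expression is $g_0$. It remains to show that $\operatorname{Rel}g_0=g_0$.

The operation $\operatorname{Rel}$ is superadditive, and it fixes the constant term $8\omega_{d-1}\lambda\bar a$ by slicing. It also fixes every density $\operatorname{Hom}g$. To see this, take a polyhedral competitor $v$ in a unit cube $Q$. Cover its faces, up to small area, by finitely many disjoint cubes in which it is flat. Dilate by $R$, and fill these cubes with almost minimizers for $g(X)$. Letting $R\to\infty$ gives $\operatorname{Hom}g\le E_{\operatorname{Hom}g}(v,Q)$. ∎

**Three wells: the convex-combination law fails.** Let $Z=\{0,e_1,e_1+e_2\}\subset\mathbb R^2$, let $N=1$ and $\lambda=\lambda_1\in[0,1]$, and take
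$$
A_\varepsilon=\begin{pmatrix}1&b\\ b&1\end{pmatrix},\qquad b=\frac14-\frac12\cos\frac{2\pi(x_1-y_1)}{\delta_1}.
$$
In units of $2\omega_{d-1}$, the jumps $e_1$, $e_2$, $e_1+e_2$ cost $1,1,\frac32$ for $\psi_1$, and $1,1,\frac52$ for $\psi_0$. For a density independent of position and normal, the cell problem gives the shortest-path distance on $Z$. The lower bound follows by slicing, and the upper bound by inserting thin layers. Hence
$$
\varphi(e_1+e_2,0,\nu)=2\omega_{d-1}\min\Big\{\frac32+\lambda,\,2\Big\}.
$$
For $0<\lambda<1$ this strictly exceeds the convex combination of the values at $\lambda=0$ and $\lambda=1$. The kink at $\lambda=\frac12$ marks the point where it becomes favourable for the third phase to wet the interface.

**Two scales: the law fails for two wells.** Let $Z=\{\pm1\}$, $\lambda_1=\frac13$, $\lambda_2=\frac23$, and
$$
A_\varepsilon=4+b\Big(1-2\cos\frac{2\pi(x_1-y_1)}{\delta_2}\Big),\qquad b=\cos\frac{2\pi x_1}{\delta_1}.
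$$
In units of $8\omega_{d-1}$ we have $\psi_2=4-b$, $\psi_1=4+b$ and $\psi_0=4$. So $g_1=\frac83$ and $\varphi=4$. Homogenizing the three ranges of scales separately would give $\frac13(3+3+4)=\frac{10}3$ for $\nu=e_1$.

**Ergodicity is not enough.** Let $d=1$, $\Omega=(-1,1)$, $Z=\{\pm1\}$ and $\delta=\varepsilon^\lambda$ with $0<\lambda<1$. Fix any $\gamma>1$.

Place intervals on $\mathbb R$ whose left ends form a Poisson process of intensity $\iota$. Their lengths are independent, and exceed $t\ge1$ with probability $t^{-\gamma}$. Let $X(y)$ be the distance from $y$ to their union, truncated at $1$. This medium is $1$-Lipschitz, stationary and mixing. Its correlations at distance $t$ are $O(t^{1-\gamma})$, the order of the expected number of intervals spanning a gap of that length. Take
$$A_\varepsilon=1+X(x/\delta)X(y/\delta).$$
Formula (1), evaluated with ergodic limits, would give the jump cost $8(1+\lambda(\mathbb EX)^2)$.

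Fix $0<\theta<1/\gamma$. The probability that no interval of length at least $2T^\theta$ starts in $[0,T]$ is $\exp(-cT^{1-\gamma\theta})$. So almost surely such an interval exists for all large integers $T$.

Taking $T=\lfloor1/(\delta L)\rfloor$, we find points $x_\varepsilon\to0$ such that $A_\varepsilon=1$ for all pairs within distance $\varepsilon^{\lambda(1-\theta)+o(1)}$ of $x_\varepsilon$. Everywhere else $A_\varepsilon\le2$. An affine transition of width $\varepsilon$ at $x_\varepsilon$ therefore has energy at most
$$8\big(1-\lambda(1-\theta)\big)+16\lambda(1-\theta)+o(1).$$
Letting $\theta\uparrow1/\gamma$, we get almost surely
$$F''(\operatorname{sign})\le8\big(1+\lambda(1-1/\gamma)\big).$$
As $\iota\to0$ we have $\mathbb EX\to1$. For small $\iota$, this bound is strictly below the value predicted by (1). Thus the uniformity on polynomial windows in Theorem 1 cannot be replaced by ergodicity.
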